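\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\lx}{\lessapprox}
\newcommand{\1}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}
\title[Toral eigenfunctions with critically singular potentials]{Toral eigenfunctions of Schr\"odinger operators with critically singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_V=-\Delta+V$ on the torus $\T^n$, $3\le n\le 6$, with $V$ in the scaling-critical class $L^{n/2}$. We prove that normalized eigenfunctions of frequency $\la$ are $O(\la^\eps)$ in $L^{2(n+1)/(n-1)}(\T^n)$ and in $L^2$ of every positively curved hypersurface. We also obtain essentially sharp spectral projection bounds on all windows of width between $\la^{-1}$ and $1$. The usual perturbative argument would require Bourgain's discrete restriction conjecture. We avoid it by means of a bilinear estimate for resonant frequencies. For $V\in L^4(\T^3)$ we prove a uniform restriction bound on all surfaces with nonvanishing Gaussian curvature, which answers a question of Huang--Wang--Zhang for this class of potentials.
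\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge3$ and $\T^n=\R^n/(2\pi\Z^n)$. Eigenfunctions of the Laplacian on $\T^n$ concentrate far less than those on the sphere. If $-\Delta e_\la=\la^2e_\la$, then by Bourgain--Demeter \cite{BD}
\begin{equation}\label{bd}
\|e_\la\|_{L^{q_c}(\T^n)}\ls_\eps\la^\eps\|e_\la\|_{L^2(\T^n)},\qquad q_c=\frac{2(n+1)}{n-1}.
\end{equation}
Bourgain \cite{B93} conjectured that $q_c$ can be replaced by $\frac{2n}{n-2}$. For a real-analytic hypersurface $\Sigma$, Bourgain--Rudnick \cite{BR} conjectured that
\begin{equation}\label{br}
\|e_\la\|_{L^2(\Sigma)}\ls\|e_\la\|_{L^2(\T^n)}.
\end{equation}
They proved it on $\T^2$ and $\T^3$ when $\Sigma$ has nonvanishing curvature, and Demeter \cite{Dem} recently proved it for the paraboloid in $\T^4$. See also Huang--Zhang \cite{HZ} and Zhang--Zhu \cite{ZZ}. The proofs of these estimates rely on the fact that the frequencies of $e_\la$ lie on a single sphere. This is no longer true for $H_V=-\Delta+V$, and it is natural to ask how singular $V$ can be before the eigenfunctions start to concentrate.

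The borderline class for scaling is $L^{n/2}$. On general compact manifolds, Blair--Sire--Sogge \cite{BSS} and Blair--Huang--Sire--Sogge \cite{BHSS} extended Sogge's $L^q$ bounds to critically singular potentials. Blair--Park \cite{BP} and Huang--Wang--Zhang \cite{HWZ} did the same for the restriction bounds of Burq--G\'erard--Tzvetkov \cite{BGT}, up to logarithms in some cases.

Much less is known about the stronger estimates on tori. To absorb a potential in $L^{n/2}$, one normally uses the resolvent estimate
\begin{equation}\label{res}
\|(-\Delta-(\la+i\delta)^2)^{-1}\|_{L^{\frac{2n}{n+2}}(\T^n)\to L^{\frac{2n}{n-2}}(\T^n)}\ls1.
\end{equation}
Following Bourgain--Shao--Sogge--Yao \cite{BSSY}, Hickman \cite{Hi} proved \eqref{res} for $\delta\ge\la^{-1/3+\eps}$, and for slightly smaller $\delta$ by exponential sum estimates. The toral estimates in \cite{BHSS} accordingly concern windows much wider than $\la^{-1}$, and for eigenfunctions they miss \eqref{bd} by a fixed power of $\la$. To reach \eqref{bd} in this way one needs \eqref{res} with $\delta=\la^{-1+\eps}$, and that would imply Bourgain's conjecture.

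On $\T^2$, Bourgain--Burq--Zworski \cite{BBZ} proved uniform $L^4$ bounds for $V\in L^2$, and Huang--Wang--Zhang used them to extend \eqref{br} to such potentials. In \cite[Section 6]{HWZ} they asked for an extension of \eqref{br} to singular potentials on $\T^3$.

\subsection{Main results}
The potentials are real-valued, and $H_V$ is defined by its quadratic form on $H^1(\T^n)$. Hypersurfaces are smooth and compact, possibly with boundary. Let $\la\ge10$ and $H_Ve_\la=\la^2e_\la$. Our first result extends \eqref{bd} to the whole critical class.

\begin{theorem}\label{thm1}
Let $3\le n\le6$ and $V\in L^{n/2}(\T^n)$. Then for all $\eps>0$ and $\la^{-1}\le\delta\le1$ we have
\begin{equation}\label{main1}
\|\1_{[\la^2,(\la+\delta)^2]}(H_V)\|_{L^2(\T^n)\to L^{q_c}(\T^n)}\ls_\eps\la^\eps(\la\delta)^{1/q_c}.
\end{equation}
In particular, $\|e_\la\|_{L^{q_c}(\T^n)}\ls_\eps\la^\eps\|e_\la\|_{L^2(\T^n)}$.
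\end{theorem}

The bound \eqref{main1} is sharp up to $\la^\eps$ already for $V\equiv0$. Indeed, take $\la\in\mathbb N$ and sum $e^{i\xi\cdot x}$ over $\xi=(\xi',\la)$ with $|\xi'|\le(\la\delta)^{1/2}$. For $V\in L^s$ with $s<n/2$, the operator $H_V$ need not be bounded from below.

\begin{theorem}\label{thm2}
Let $3\le n\le6$ and $V\in L^{n/2}(\T^n)$. Let $\Sigma\subset\T^n$ be a hypersurface with definite second fundamental form. Then for all $\eps>0$ we have
\[
\|e_\la\|_{L^2(\Sigma)}\ls_\eps\la^\eps\|e_\la\|_{L^2(\T^n)}.
\]
\end{theorem}

For comparison, the bound on general manifolds in \cite[Theorem 5.1]{HWZ} has the power $\la^{1/6}$. We do not need the Kato condition, since $e_\la\in H^1$ has a trace on $\Sigma$. We are not able to reach the critical class when $n\ge7$. In those dimensions our proof gives both theorems for $V\in L^{(n+1)/2}$, a class which can be absorbed by \eqref{bd} alone.

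For less singular potentials on $\T^3$ we remove the loss and allow saddle surfaces. This answers the question from \cite{HWZ} for $V\in L^4$.

\begin{theorem}\label{thm3}
Let $V\in L^4(\T^3)$, and let $\Sigma\subset\T^3$ be a surface with nonvanishing Gaussian curvature. Then
\[
\|e_\la\|_{L^2(\Sigma)}\ls\|e_\la\|_{L^2(\T^3)}.
\]
\end{theorem}

\subsection{Proof methods}
We do not try to show that the frequencies of $e_\la$ stay close to one sphere. Decoupling applies equally well to the shell $||\xi|^2-\la^2|\le L$, and it loses only on those caps of size $\sqrt L$ which contain many lattice points. The idea of sorting caps by their lattice points was used by Germain--Rydin Myerson \cite{GM} for $V\equiv0$. Up to $L=\la^{2/(n+1)}$ a typical cap contains $O(1)$ points. So the main task is to show that $e_\la$ has little mass on the crowded caps, which we call resonant.

Each resonant cap is almost orthogonal to a short integer vector $b$. A function $g$ with resonant spectrum is thus a sum of relatively few pieces, each of which has modulus locally constant in some direction $b$. In the integral of $Ve_\la\bar g$ we may then average $|e_\la|^2$ along $b$. This cuts the spectrum of $e_\la$ into slabs, and in a slab decoupling holds up to the exponent $\frac{2n}{n-2}$ of Bourgain's conjecture. The result is the bilinear estimate of Proposition \ref{bil}, which is the main new ingredient. When $n=3$, the slabs are replaced by a count of resonant frequencies based on Linnik's basic lemma.

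The remaining difficulty is that a critical potential leaves no room for the $\la^\eps$ loss in decoupling. We get around it by treating separately the set where $|V|$ is almost as large as $\la^2$.

\subsection{Paper structure}
Section 2 collects the decoupling inequalities and the frequency decomposition. Section 3 reduces Theorems \ref{thm1} and \ref{thm2} to two estimates which do not involve $V$. These are proved in Sections 4 and 5. Section 6 contains the proof of Theorem \ref{thm3}.

\subsection{Notations}
Constants in $\ls$ and $\approx$ may depend on $n$, $V$ and $\Sigma$. We write $X\lx Y$ if $X\le C_\eps\la^\eps Y$ for every $\eps>0$. We write $\|\cdot\|_q$ for the norm of $L^q(\T^n)$, and $P_\Omega$ for the Fourier projection onto $\Omega\subset\Z^n$. We may assume that $\la$ is large, since for bounded $\la$ the theorems follow from the $H^1$ bound.

\section{Preliminary}
Throughout we put
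\[
p=\frac{2n}{n-2},\qquad\alpha=\frac n{n+1},\qquad L_0=\la^{\frac2{n+1}}.
\]
We often use the elementary bound
\begin{equation}\label{triv}
\|P_\Omega f\|_q\ls(\#\Omega)^{\frac12-\frac1q}\|f\|_2,\qquad2\le q\le\infty.
\end{equation}
The exponent equals $\frac1{n+1}$ for $q=q_c$ and $\frac1n$ for $q=p$.

\subsection{Decoupling}
A \emph{parallel} is the intersection of $\la S^{n-1}$ with an affine hyperplane.

\begin{lemma}\label{dec}
Let $1\le L\le\la^2/100$ and $\Omega\subset\{\xi\in\Z^n:||\xi|^2-\la^2|\le L\}$. In each of the following cases there is a partition of $\Omega$ into sets $\Omega_j$ of diameter $O(\sqrt L)$ such that $\|P_\Omega f\|_q^2\lx\sum_j\|P_{\Omega_j}f\|_q^2$:
\begin{enumerate}
\item[(a)] $q=q_c$;
\item[(b)] $q=p$, and $\Omega$ lies in an affine hyperplane;
\item[(c)] $q=p$, and $\Omega$ lies within distance $O(\sqrt L)$ of a parallel.
\end{enumerate}
If $n=3$ and $\Omega$ lies in a plane, the inequality holds for $q=4$ with an absolute constant.
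\end{lemma}

\begin{proof}
Euclidean decoupling inequalities apply to exponential sums by averaging over large balls. Parts (a) and (b) are \cite[Theorem 1.1]{BD} for spheres in $\R^n$ and $\R^{n-1}$. The last assertion follows from the classical $L^4$ square function estimate of Fefferman and C\'ordoba, see \cite{DemBook}.

For (c), rotate so that the parallel is $\{|\xi'|=r,\ \xi_n=c\}$. We may assume that $r\gg\sqrt L$, and after a small perturbation that $c\neq0$. On $\Omega$ we have $r|\xi'|+c\xi_n=\la^2+O(L)$. So the affine map $\xi\mapsto(\xi'/r,(\la^2-c\xi_n)/r^2)$ sends $\Omega$ into the $O(L/r^2)$-neighborhood of a truncated light cone in $\R^n$. By \cite[Theorem 1.2]{BD} we can decouple in $L^p$ into sectors of aperture $\approx\sqrt L/r$. These correspond to subsets of $\Omega$ of diameter $O(\sqrt L)$.
\end{proof}

We also need flat decoupling (see \cite{DemBook}). If $f_1,\dots,f_J$ have spectra in consecutive parallel slabs of equal thickness, then
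\begin{equation}\label{flat}
\Big\|\sum_jf_j\Big\|_q^2\ls J^{1-\frac2q}\sum_j\|f_j\|_q^2,\qquad2\le q<\infty.
\end{equation}
This is Bernstein's inequality combined with local $L^2$ orthogonality on the lines normal to the slabs.

\subsection{Blocks of frequencies}
For dyadic $2\le L\le\la^2/100$ let
\[
\mathcal A_L=\{\xi\in\Z^n:L/2<||\xi|^2-\la^2|\le L\},
\]
and let $\mathcal A_1=\{\xi\in\Z^n:||\xi|^2-\la^2|\le1\}$. Let $P_\infty$ be the projection onto the remaining frequencies. Put
\[
\tau=\min\{1,(L_0/L)^{1/2}\}.
\]
Partition $\mathcal A_L$ into caps $\theta$ lying within distance $O(\sqrt L)$ of $\sqrt L$-separated points $\xi_\theta\in\la S^{n-1}$. Define
\[
|b|_\theta=\max\Big\{\frac{|b|}{\sqrt L},\frac{|b\cdot\xi_\theta|}{L}\Big\},\qquad
H_\theta=\max\Big\{1,\max_{b\in\Z^n\setminus0}|b|_\theta^{-1}\Big\}\le\sqrt L.
\]
The cap $\theta$ lies in the convex set $D_\theta=\{|\xi-\xi_\theta|_\theta\le C\}$, whose volume is $\approx L^{(n+1)/2}/\la\le\tau^{-n-1}$. For every convex $D\subset D_\theta$ we have
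\begin{equation}\label{count}
\#(D\cap\Z^n)\ls H_\theta^{n-1}+|D|.
\end{equation}
Indeed, if these points lie in a hyperplane, we use that they are $H_\theta^{-1}$-separated for $|\cdot|_\theta$. Otherwise we triangulate their convex hull, using all of them as vertices, into simplices of volume at least $1/n!$.

For $j\ge0$, the \emph{block} $\B=\B(L,j)$ is the union of the caps $\theta\subset\mathcal A_L$ with
\[
2^{j-1}<\max\{1,\tau H_\theta^{1-1/n}\}\le2^j.
\]
There are $O(\log^2\la)$ nonempty blocks. We attach to $\B$ the numbers $L$, $\tau$ and
\[
w=2^j\tau^{-1},\qquad H=w^{\frac n{n-1}},\qquad B=\sqrt L/H.
\]
Then $H_\theta\le H$ for $\theta\subset\B$, and
\begin{equation}\label{wbound}
w\ls\tau^{-1}+L^{\frac{n-1}{2n}}.
\end{equation}
We call $\B$ \emph{resonant} if $j\ge1$. In that case $H_\theta\approx H$ and $B\gs1$, and
\begin{equation}\label{reson}
\text{for each }\xi\in\B\text{ there is }b\in\Z^n\setminus0\text{ with }|b|\ls B,\ \ |\xi\cdot b|\ls L/H.
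\end{equation}
By Lemma \ref{dec}(a), \eqref{count} and \eqref{triv}, every block satisfies
\begin{equation}\label{qc}
\|P_\B\|_{L^2\to L^{q_c}}\lx\tau^{-1}+w^{\frac n{n+1}}\ls w.
\end{equation}
Finally, for $u\in H^1$ we define
\[
\|u\|_*=\|(\la^2-\Delta)^{\alpha/2}P_\infty u\|_2,\qquad
\|u\|_Y=\sum_\B w\|P_\B u\|_2+\|u\|_*.
\]
Since $H^\alpha\subset L^{q_c}$, we have $\|u\|_{q_c}\lx\|u\|_Y$.

\section{Main argument}
Let $s=n/2$ if $n\le6$ and $s=(n+1)/2$ if $n\ge7$, and let $V\in L^s(\T^n)$. In this section we deduce Theorems \ref{thm1} and \ref{thm2} from the following two propositions.

\begin{proposition}\label{bil}
There is $c_0=c_0(n)>0$ such that, whenever $g$ has spectrum in a resonant block,
\[
\|ug\|_{s'}\lx Lw^{-1}(w\tau)^{-c_0}\|u\|_Y\|g\|_2.
\]
\end{proposition}

\begin{proposition}\label{trace}
If $\Sigma$ has definite second fundamental form, then $\|u\|_{L^2(\Sigma)}\lx\|u\|_Y$.
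\end{proposition}

Fix $1\le W\le\la$ and put $A=W^{1/q_c}$. For each block let
\[
m=\max\{A,\tau^{-1},A^{-1/n}w\},\qquad h=\frac m{\max\{A,\tau^{-1}\}}\ge1,
\]
and define
\[
\|u\|_X=\sum_\B m\|P_\B u\|_2+\|u\|_*.
\]
Since $w^{n/(n+1)}\le\max\{A,A^{-1/n}w\}$, \eqref{qc} gives
\begin{equation}\label{XY}
\|P_\B\|_{L^2\to L^{q_c}}\lx m,\qquad\|u\|_{q_c}\lx\|u\|_X,\qquad\|u\|_Y\le A^{1/n}\|u\|_X.
\end{equation}
We shall prove that for $u\in\operatorname{Dom}(H_V)$
\begin{equation}\label{goal}
\|u\|_X\lx A\big(\|u\|_2+W^{-1}\|(H_V-\la^2)u\|_2\big).
\end{equation}
Theorem \ref{thm1} follows by taking $W=\la\delta$. Theorem \ref{thm2} follows by taking $W=1$ and using Proposition \ref{trace}.

Let $f=(H_V-\la^2)u$ and assume $\|u\|_2\le1$, $\|f\|_2\le W$. The quantity $\|u\|_X$ is finite, as $u\in H^1$. Fix a small $\kappa>0$ and put
\[
L_1=\la^\kappa A^2L_0,\qquad R=(-\Delta-\la^2-iL_1)^{-1}.
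\]
Note that $W\le A^2L_0\le\la$. Together with \eqref{wbound}, this gives
\begin{equation}\label{mbound}
m\ls A\max\{1,L/W\}^{1/2}.
\end{equation}
Let $E=\{|V|>\la^{2-\kappa}\}$, $V_1=V\1_E$ and $V_0=V-V_1$. Since $V\in L^{n/2}$,
\begin{equation}\label{split}
|E|\ls\la^{-n+n\kappa/2},\qquad\|V_0\|_{\frac{n+1}2}\ls L_0\la^{-\frac\kappa{n+1}},\qquad\lim_{\la\to\infty}\|V_1\|_{n/2}=0.
\end{equation}
The equation for $u$ can be written as
\begin{equation}\label{eq}
u=v-R(V_1u),\qquad v=Rf-iL_1Ru-R(V_0u).
\end{equation}

We have two ways to estimate a block. The symbol of $R$ is $O(1/\max\{L,L_1\})$ on $\B$, and $m^2/\max\{L,L_1\}\le h^2/L_0$. Let $\frac1a=\frac1{q_c}+\frac2n$. By the dual of \eqref{XY} and Bernstein's inequality,
\begin{equation}\label{gen}
m\|P_\B RF\|_2\lx h^2\min\{L_0^{-1}\|F\|_{q_c'},\|F\|_a\}.
\end{equation}
The Sobolev embeddings $L^{q_c'}\subset H^{-\alpha}$ and $L^a\subset H^{\alpha-2}$ give the same bound, with $h=1$, for $\|RF\|_*$.

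On the other hand, if $h>1$ then $m=A^{-1/n}w$ and $w\tau\ge h$, so $\B$ is resonant. By Proposition \ref{bil} and duality, for every $U$ with $|U|\le|V|$,
\begin{equation}\label{exc}
mL^{-1}\|P_\B(Uu)\|_2\lx h^{-c_0}\|u\|_X\qquad\text{if }h>1.
\end{equation}

\medskip\noindent\textbf{Step 1.} There is $\gamma\in(0,\kappa]$, depending only on $n$ and $\kappa$, such that
\begin{equation}\label{v}
\|v\|_X\lx\la^{2\kappa}A+\la^{-\gamma}\|u\|_X.
\end{equation}

By \eqref{mbound} we have $\|Rf\|_X\lx A$.

For $R(V_0u)$, H\"older's inequality and \eqref{split} give $L_0^{-1}\|V_0u\|_{q_c'}\lx\la^{-\kappa/(n+1)}\|u\|_X$. We use \eqref{gen} if $h\le\la^{\kappa/(4n+4)}$, and \eqref{exc} otherwise. Both give a negative power of $\la$ times $\|u\|_X$.

It remains to treat $L_1Ru$. The symbol of $L_1R$ is bounded. It is $O(\la^{-\kappa})$ on the blocks with $L\ge\la^\kappa L_1$ and on the range of $P_\infty$, so these contribute $O(\la^{-\kappa}\|u\|_X)$. If $L<\la^\kappa L_1$ and $h\le\la^\kappa$, then $m\le\la^{2\kappa}A$, and we use $\|u\|_2\le1$. If $h>\la^\kappa$, then $L\ge2W$ by \eqref{mbound}, and the equation $(-\Delta-\la^2)u=f-Vu$ together with \eqref{exc} gives
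\[
m\|P_\B u\|_2\ls mL^{-1}\big(W+\|P_\B(Vu)\|_2\big)\lx A+\la^{-c_0\kappa}\|u\|_X.
\]
This proves \eqref{v}.

\medskip\noindent\textbf{Step 2.} We have
\begin{equation}\label{V1u}
\|V_1u\|_a\lx\|v\|_X.
\end{equation}

As in \cite{BSSY}, we write the kernel of $R$ as the periodization of the Euclidean resolvent kernel $G$. By the uniform Sobolev inequality of Kenig--Ruiz--Sogge \cite{KRS}, convolution with $G$ maps $L^a(\R^n)$ to $L^{q_c}(\R^n)$ with norm $O(1)$. Its hypotheses are $\frac1a-\frac1{q_c}=\frac2n$, $\frac1a>\frac{n+1}{2n}$ and $\frac1{q_c}<\frac{n-1}{2n}$, which all hold. This handles the $O(1)$ nearest translates of $G$. For $|x|\ge1$,
\[
|G(x)|\ls\la^{\frac{n-3}2}|x|^{-\frac{n-1}2}e^{-c|x|L_1/\la}.
\]
So the sum of the other translates is $O(\la^{n-1}L_1^{-(n+1)/2})=O(\la^{n-2-(n+1)\kappa/2})$. By \eqref{split},
\[
\|\1_ER\1_E\|_{L^a\to L^{q_c}}\ls1+\la^{n-2-(n+1)\kappa/2}|E|^{1-\frac2n}\ls1.
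\]
There is no $\la^\eps$ loss here. Since $\|V_1\|_{n/2}\to0$, \eqref{eq} gives
\[
\|\1_Eu\|_{q_c}\le\|v\|_{q_c}+\tfrac12\|\1_Eu\|_{q_c}
\]
for large $\la$. Now \eqref{V1u} follows from H\"older's inequality.

\medskip\noindent\textbf{Step 3.} We estimate $R(V_1u)$ by \eqref{gen} and \eqref{V1u} if $h\le\la^{\gamma/4}$, and by \eqref{exc} otherwise. With \eqref{eq} and \eqref{v} we get
\[
\|u\|_X\lx\la^{\gamma/2}\|v\|_X+\la^{-c_0\gamma/4}\|u\|_X
\lx\la^{3\kappa}A+(\la^{-\gamma/2}+\la^{-c_0\gamma/4})\|u\|_X.
\]
The last term can be absorbed for large $\la$. Since $\kappa$ is arbitrary, \eqref{goal} follows.

\section{The bilinear estimate for resonant blocks}
In this section we prove Proposition \ref{bil}. Let $g$ have spectrum in a resonant block $\B$, with $\|g\|_2=1$.

The case $n\ge7$ is immediate. Indeed, $s'=q_c/2$ and $\|g\|_{q_c}\lx w$, while $L\gs H^2=w^{2+2/(n-1)}$.

\subsection{Dimension three}
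We use Linnik's basic lemma in the form given in \cite[Proposition 3.4]{ELMV}. If $a_1a_3\ne a_2^2$, then the number of pairs $b,\xi\in\Z^3$ with
\[
|b|^2=a_1,\qquad b\cdot\xi=a_2,\qquad|\xi|^2=a_3
\]
is $O_\eps(\ell\max_i|a_i|^\eps)$, where $\ell^2$ is the largest square dividing $\gcd(a_1,2a_2,a_3)$.

For the pairs in \eqref{reson} we have $a_1\ls B^2$, and there are $O(L/H)$ values of $a_2$ and $O(L)$ values of $a_3$. For each $\ell\ls B$ there are $O(B^2/\ell^2)$ values of $a_1$ divisible by $\ell^2$. The number of parallel pairs is $O(B^3L)$, and $B\le L/H$. Hence
\[
\#\B\lx B^2\cdot\frac LH\cdot L=(L/H)^3.
\]
By \eqref{qc}, \eqref{triv} and $H=w^{3/2}$,
\[
\|g\|_{12}\le\|g\|_4^{1/3}\|g\|_\infty^{2/3}\lx w^{1/3}L/H=Lw^{-7/6}.
\]
Since $\|ug\|_3\le\|u\|_4\|g\|_{12}$, the proposition holds with $c_0=1/6$.

\subsection{Decoupling in slabs}
From now on $4\le n\le6$. Fix $1\le d\le\sqrt{L_0}$. For $b\in\Z^n$ with $0<|b|\ls\la$, let $u_{b,j}$ be the part of $u$ with spectrum in the slab $jd\le\xi\cdot b/|b|<(j+1)d$. The slabs are almost tangent to the sphere near the directions $\pm b$. To account for this we put
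\[
\omega_b(\xi)=\min\Big\{\frac1{\sin\angle(\xi,b)},\ d|b|\Big\}\ge1.
\]

\begin{lemma}\label{slab}
If $u$ has spectrum in one block, which need not be resonant, then
\[
\sum_j\|u_{b,j}\|_p^2\lx w^2\sum_\xi\omega_b(\xi)^{2/n}|\hat u(\xi)|^2.
\]
If $u=P_\infty u$, then $\sum_j\|u_{b,j}\|_p^2\ls\|u\|_*^2$.
\end{lemma}

\begin{proof}
For $\mu\ge\la$, a slab contains $O(\mu^{n-1}\sqrt{L_0})$ lattice points with $|\xi|\le\mu$, and
\[
(\mu^{n-1}\sqrt{L_0})^{1/n}=\mu^\alpha(\la/\mu)^{\frac1{n(n+1)}}.
\]
So the second assertion follows from \eqref{triv} by summing over dyadic $\mu$.

For the first assertion, let $L,\tau,w$ be the parameters of the block. We claim that
\begin{equation}\label{thin}
\|P_\Omega\|_{L^2\to L^p}\lx w
\end{equation}
if $\Omega$ is a subset of the block on which $\sin\angle(\xi,b)\approx\rho$, and $\Omega$ lies in a slab $S$ normal to $b$ of thickness $\rho\sqrt{L_0}$.

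On $\Omega$ the quantity $\la\cos\angle(\xi,b)$ varies by $O(\rho\sqrt{L_0}+L/\la)$. If $\rho\ge\sqrt L/\la$, it follows that $\Omega$ lies within $O(\sqrt{L_0}+\sqrt L)$ of a parallel. If $\rho<\sqrt L/\la$, then $\Omega$ lies within $O(\sqrt L)$ of a pole. By Lemma \ref{dec}(c), applied with $\max\{L,L_0\}$, we may assume that $\Omega$ has diameter $O(\sqrt{L_0}+\sqrt L)$.

Suppose that $L\ge L_0$. Then $\Omega$ meets $O(1)$ caps $\theta$. If $\rho\gg\sqrt L/\la$, the component of $b/|b|$ orthogonal to $\xi_\theta$ has length $\approx\rho$. Lines in the direction of this component meet $S$ in segments of length $O(\sqrt{L_0})$, so
\[
|D_\theta\cap S|\ls L^{n/2}\sqrt{L_0}/\la=\tau^{-n}.
\]
If $\rho\ls\sqrt L/\la$, then $\Omega$ lies in a cylinder of volume $O((\la\rho)^{n-1}\rho\sqrt{L_0})=O(\tau^{-n})$. In both cases \eqref{count} gives $\#\Omega\ls w^n$, and \eqref{thin} follows from \eqref{triv}.

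Suppose that $L<L_0$. Then $\Omega$ lies in a box of volume $O(L_0^{(n+1)/2}/\la)=O(1)$. Cut it into $O(1)$ boxes of volume less than $1/n!$. In each of them the lattice points lie in a hyperplane. By Lemma \ref{dec}(b) we may therefore assume that $\Omega$ has diameter $O(\sqrt L)$. Again \eqref{count} gives $\#\Omega\ls w^n$. This proves the claim.

Now split $u_{b,j}$ according to the dyadic size $\rho$ of $\sin\angle(\xi,b)$. Only $O(\log\la)$ nonzero values occur. Each piece can be cut into $O(1/\rho)$ consecutive slabs to which \eqref{thin} applies. It can also be cut into $O(d|b|)$ hyperplanes $\xi\cdot b=\text{const}$. This second option also covers the frequencies parallel to $b$, since each hyperplane contains at most one of them. We conclude by \eqref{flat}, as $1-\frac2p=\frac2n$.
\end{proof}

\subsection{Dimensions four, five and six}
We return to the resonant block $\B$ and its parameters, and take $d=\tau\sqrt L$. By \eqref{reson}, $\B$ is covered by a family of slabs $S$ of thickness $d$, consisting of $O(B/(\tau|b|))$ slabs normal to $b$ for each $0<|b|\ls B$. Write $g=\sum_Sg_S$, where the $g_S$ have disjoint spectra. We arrange that the spectrum of $g_S$ lies in $S$ and satisfies \eqref{reson} with the vector $b=b(S)$ normal to $S$.

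On the spectrum of $g_S$ we have
\[
|\cos\angle(\xi,b)|\ls\frac L{H\la}\le\frac{L\tau^{n/(n-1)}}\la\le\la^{-\frac1{n^2-1}}.
\]
So $\omega_b\approx1$ there, and Lemma \ref{slab} gives
\begin{equation}\label{gS}
\|g_S\|_p\lx w\|g_S\|_2.
\end{equation}

Let $k=p-2=\frac4{n-2}$, so that $1\le k\le2$. Fix an even function $\phi(t)\approx(1+|t|)^{-2}$ with $\operatorname{supp}\hat\phi\subset[-1,1]$, and let
\[
\mathcal M_bF(x)=d\int_\R F(x+tb/|b|)\,\phi(td)\,dt.
\]
Since $S$ has thickness $d$, the reproducing formula and Jensen's inequality give $|g_S|^k\ls\mathcal M_b(|g_S|^k)$. By the support of $\hat\phi$ we have $\mathcal M_b(|u|^2)\ls\sum_j\mathcal M_b(|u_{b,j}|^2)$. Thus by H\"older's inequality
\[
\int|u|^2|g_S|^k\ls\int\mathcal M_b(|u|^2)\,|g_S|^k\ls N_b\|g_S\|_p^k,\qquad N_b=\sum_j\|u_{b,j}\|_p^2.
\]
We apply the triangle inequality in $L^k(|u|^2dx)$, then \eqref{gS} and Cauchy--Schwarz, to get
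\begin{equation}\label{mink}
\Big(\int|u|^2|g|^k\Big)^{1/k}\lx w\Big(\sum_SN_{b(S)}^{2/k}\Big)^{1/2}.
\end{equation}

Next we sum the weights $\omega_b$. Fix $\xi\ne0$, and let $r$ be the distance from $b$ to the line $\R\xi$. If $r\ge1$ we use $\omega_b^{1-2/n}\le\omega_b\le|b|/r$. If $r<1$ we use $\omega_b\le d|b|$, and there are $O(1)$ such $b$ in each unit range of $|b|$. Since $d=BH\tau$ and $H\tau\ge1$,
\begin{equation}\label{M}
\sum_S\omega_{b(S)}(\xi)^{1-\frac2n}\ls\frac B\tau\Big(B^{n-1}+(dB)^{1-\frac2n}\Big)\ls M:=\frac{B^n}\tau(H\tau)^{1-\frac2n}.
\end{equation}
In particular there are $O(M)$ slabs.

Suppose that $u$ has spectrum in a single block, or that $u=P_\infty u$. Since $\frac2k=\frac{n-2}2\ge1$, Lemma \ref{slab}, Jensen's inequality and \eqref{M} give $\sum_SN_{b(S)}^{2/k}\lx M\|u\|_Y^{4/k}$. By \eqref{mink},
\begin{equation}\label{key}
\int|u|^2|g|^{p-2}\lx M^{k/2}w^{p-2}\|u\|_Y^2.
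\end{equation}
By the triangle inequality in $L^2(|g|^{p-2}dx)$, \eqref{key} holds for all $u$. Taking $u=g$ we obtain $\int|g|^p\lx M^{k/2}w^p$. As $p\le4$, H\"older's inequality now yields
\[
\int|ug|^{p/2}\le\Big(\int|u|^2|g|^{p-2}\Big)^{\frac p4}\Big(\int|g|^p\Big)^{1-\frac p4}\lx M^{k/2}w^{p/2}\|u\|_Y^{p/2}.
\]
That is, $\|ug\|_{s'}\lx wM^{2/n}\|u\|_Y$. Finally, $B^2=L/H^2$ and $w^2=H^{2-2/n}$, so
\[
wM^{2/n}=Lw^{-1}(H\tau)^{-4/n^2}.
\]
Since $H\ge w$, Proposition \ref{bil} holds with $c_0=4/n^2$.\qed

\begin{remark}
The condition $n\le6$ enters through $k\ge1$, which is needed for the triangle inequality in \eqref{mink}. A proof of Proposition \ref{bil} with $s=n/2$ for $n\ge7$ would extend Theorems \ref{thm1} and \ref{thm2} to those dimensions.
\end{remark}

\section{Restriction to curved hypersurfaces}
In this section we prove Proposition \ref{trace}. Since $\alpha>1/2$, the trace theorem handles $P_\infty u$. By \cite{BGT}, spectral projections on unit windows have $L^2(\T^n)\to L^2(\Sigma)$ norm $O(\la^{1/4})$ for any hypersurface. So
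\begin{equation}\label{wide}
\|P_{\mathcal A_L}\|_{L^2\to L^2(\Sigma)}\ls L^{1/2}\la^{-1/4}\le\tau^{-1},\qquad L>\la.
\end{equation}
It remains to show that $\|f\|_{L^2(\Sigma)}\lx w\|f\|_2$ when $f$ has spectrum in a block with $L\le\la$.

\subsection{Reduction to slices}
This reduction follows Demeter \cite{Dem}, who traces the band decomposition to work of Tacy. We work on a small patch of $\Sigma$ with unit normal $\nu$ and a smooth compactly supported density. Let $f$ have spectrum in $\{||\xi|-\la|\le1\}$. Decompose $f|_\Sigma$ into the pieces
\[
T_\beta f(x)=\sum_\xi\hat f(\xi)e^{ix\cdot\xi}\chi\Big(\frac{\nu(x)\cdot\xi}{\la\beta}\Big),\qquad\beta=2^j\la^{-1/3}\ls1.
\]
For $j=0$ the cutoff $\chi$ is supported in $[-2,2]$. For each $j\ge1$ there are two pieces, with $\chi$ supported in $[\frac12,2]$ and in $[-2,-\frac12]$.

Let $\Gamma_\beta(\xi,\eta)$ be the matrix of $T_\beta^*T_\beta$, and let $\zeta=\xi-\eta$ with $|\zeta|\gg\beta^{-2}$. On the support of the two cutoffs, the component of $\zeta$ tangent to $\Sigma$ has length $\gs\beta|\zeta|$. For $j=0$ this is because $|\nu\cdot\zeta|\ls\beta^{-2}$. For $j\ge1$ it follows from $\zeta\cdot(\xi+\eta)=O(\la)$ and $|\nu\cdot(\xi+\eta)|\approx\la\beta$. Integration by parts gives
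\begin{equation}\label{orth}
|\Gamma_\beta(\xi,\eta)|\ls_N(1+\beta^2|\zeta|)^{-N},\qquad\forall N.
\end{equation}
So far no curvature has been used.

Put $K=\beta^{-2}\le\la^{2/3}$. By \eqref{orth}, at the cost of a factor $\la^\eps$ we may assume that the spectrum of $f$ lies within $O(K)$ of a point $\la\mathbf e$, $|\mathbf e|=1$. The case $\beta\approx1$ is then trivial, so let $\beta$ be small. Since $K/\la\le\beta$, the function $T_\beta f$ is supported in the band $|\nu\cdot\mathbf e|\ls\beta$. By Fourier inversion,
\[
T_\beta f(x)=\frac1{2\pi}\int\hat\chi(t)f\Big(x+\frac{t\nu(x)}{\la\beta}\Big)dt,
\]
and the range $|t|>\la^{1/3}$ is negligible. So it suffices to bound the $L^2$ norm of $f$ on this band, uniformly over the hypersurfaces parallel and close to $\Sigma$.

Choose orthonormal coordinates $(y,z,t)\in\R^{n-2}\times\R\times\R$, with $t$ along $\mathbf e$, in which the patch is a graph $z=\varphi(y,t)$ with small gradient. By definiteness $|\partial_t^2\varphi|\gs1$. Hence the band lies in $\{|t-t_0(y)|\ls\beta\}$, where $\partial_t\varphi(y,t_0(y))=0$. We foliate it by the slices $t=t_0(y)+\text{const}$. Each slice has the form
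\[
G=\{(y,z(y),t(y))\},\qquad|\nabla z|\le\tfrac12,
\]
with $y$ in a ball and with uniformly bounded derivatives. As the band has width $K^{-1/2}$, it remains to prove
\begin{equation}\label{slice}
\int_G|f|^2\ls K^{1/2}w^2\|f\|_2^2.
\end{equation}
Here and below $\int_G$ includes a smooth cutoff in $y$.

\subsection{Two estimates on a slice}
Suppose that $f$ has spectrum in
\[
\Omega\subset\{\xi\in\Z^n:|\xi-\la\mathbf e|\ls K,\ ||\xi|-\la'|\le1\},\qquad\la'=\la+O(K).
\]
Suppose also that each ball of radius $r$ contains at most $N$ points of $\Omega$, where $1\le r\le K$. Then
\begin{equation}\label{layers}
\int_G|f|^2\ls\frac KrN\|f\|_2^2.
\end{equation}
To see this, cut $\Omega$ into $O(K/r)$ layers of thickness $r$ in the $z$-frequency and apply Cauchy--Schwarz. Let $\zeta$ be the difference of two points of one layer, with $|\zeta|\gg r$. Its $t$-component is $O(1+K|\zeta|/\la)$, so its $y$-component dominates. Hence $\int_Ge^{ix\cdot\zeta}$ decays rapidly in $|\zeta|$, and \eqref{layers} follows from Schur's test.

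Our second estimate is
\begin{equation}\label{disp}
\int_G|f|^2\ls\big(\Lambda^{1/2}+K\Lambda/\la\big)\|f\|_2^2,
\end{equation}
provided that $||\xi|^2-\la^2|\le\Lambda$ on $\Omega$, where $K\le\Lambda\le\la$.

Let $T=\la/\Lambda$. Choose a smooth function $\psi$ of compact support with $\hat\psi>0$, and let $\sigma_\la$ be the surface measure of $\la S^{n-1}$. Put
\[
\Psi(x)=T^{-1}\psi(y,z,t/T)\,\widehat{\sigma_\la}(x).
\]
Then $\hat\Psi\ge0$. Moreover $\hat\Psi\gs1$ on $\Omega$, because near $\Omega$ the sphere is a graph over $\mathbf e^\perp$ with slope $O(K/\la)=O(1/T)$. Let $\chi_K\ge0$ be a smooth cutoff to a ball of radius $O(K)$, equal to $1$ on $\Omega$. By the $TT^*$ argument it suffices to bound, on $L^2(G)$, the operator with kernel
\[
\sum_{\xi\in\Z^n}\chi_K(\xi)\hat\Psi(\xi)e^{i\xi\cdot(x-\tilde x)}.
\]
Decompose $\Psi$ smoothly into $\Psi_0$, supported in $|t|\le2C_1$, and pieces $\Psi_j$ supported in $|t-j|\le1$, where $C_1\le|j|\ls T$ and $C_1$ is a large constant.

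We have $|\hat\Psi_0(\xi)|\ls T^{-1}(1+||\xi|-\la|)^{-2}$. By \eqref{layers} with $r=1$, summed over unit shells, $\Psi_0$ contributes $O(K/T)$.

For $\Psi_j$ we use Poisson summation and the fact that $\chi_K$ is the Fourier transform of a function with $L^1$ norm $O(1)$. So it suffices to bound the operators on $L^2(G)$ with kernels $\Psi_j(x-\tilde x+x_0)$, uniformly in $x_0\in\R^n$. We have
\[
\Psi_j(x)=T^{-1}(\la/|j|)^{\frac{n-1}2}\sum_\pm e^{\pm i\la|x|}a_{j,\pm}(x),
\]
where the amplitudes are supported in balls of radius $O(1)$ and have bounded derivatives. On their supports
\[
\la|x|=\la|t|+\frac\la{|j|}\Big(\frac{|y|^2+z^2}2+O(|j|^{-1})\Big),
\]
with the error bounded in every $C^N$ norm. Substitute $x-\tilde x+x_0$ for $x$, with $x,\tilde x\in G$. The first term becomes a function of $y$ plus a function of $\tilde y$, so it does not affect the norm. The mixed Hessian of the expression in parentheses is
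\[
-I-\nabla z(y)\otimes\nabla z(\tilde y)+O(|j|^{-1}),
\]
which is nondegenerate. By H\"ormander's $L^2$ theorem in $n-2$ variables \cite[Theorem 2.1.1]{fio}, the norm is $O(T^{-1}(\la/|j|)^{1/2})$. The sum over $j$ is $O((\la/T)^{1/2})$, and \eqref{disp} follows.

\subsection{Proof of \eqref{slice}}
Recall that $H\le w^2$.

\noindent\textbf{Case 1.} $K\le L/H^2$. A ball of radius $K^{1/2}\le\sqrt L/H$ meets $O(1)$ caps $\theta$. Its intersection with $D_\theta$ is covered by $O(H)$ sets of $|\cdot|_\theta$-diameter less than $1/H$. So it contains $O(H)$ points of the block, and we apply \eqref{layers} with $r=K^{1/2}$.

\noindent\textbf{Case 2.} $K>L/H^2$. We apply \eqref{disp} with $\Lambda=\max\{K,L\}$. Then $\Lambda^{1/2}\le K^{1/2}H$. Moreover $K^2/\la\le K^{1/2}$, and
\[
KL/\la\le K^{1/2}L\la^{-2/3}\le K^{1/2}L/L_0\le K^{1/2}w^2.
\]
This proves \eqref{slice} and Proposition \ref{trace}.\qed

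\section{Uniform restriction bounds in dimension three}
In this section we prove Theorem \ref{thm3}. Let $n=3$, $\|e_\la\|_2=1$ and $F=Ve_\la$. Then $\|F\|_{4/3}\ls1$, and the equation gives
\begin{equation}\label{eq3}
\|P_\Omega e_\la\|_2\ls L^{-1}\|P_\Omega\|_{L^2\to L^4},\qquad\Omega\subset\mathcal A_L,\ L\ge2.
\end{equation}
A set of diameter $O(\sqrt L)$ contains $O(L^{3/2})$ lattice points. So by Lemma \ref{dec}(a),
\begin{equation}\label{tail}
\|P_{\mathcal A_L}e_\la\|_2\lx L^{-5/8}.
\end{equation}
By \eqref{wide} the shells with $L>\la$ contribute $O(1)$ to $\|e_\la\|_{L^2(\Sigma)}$. So does $P_\infty e_\la$, because $L^{4/3}\subset H^{-\alpha}$ gives $\|e_\la\|_*\ls1$. It remains to estimate $f=\sum_{L\le\la}P_{\mathcal A_L}e_\la$.

For a tiling of $\R^3$ by cubes $Q$ of side $K$, let
\[
\|f\|_{(K)}^2=\sum_Q\Big(\sum_{\xi\in Q}|\hat f(\xi)|\Big)^2.
\]

\begin{lemma}\label{wiener}
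For $1\le K\le\la^{2/3}$ we have $\|f\|_{(K)}^2\ls K^{1-1/30}$.
\end{lemma}

\begin{proof}
We first count lattice points on a sphere $|\xi|=\la+O(1)$ by slicing, as in \cite{BR}. Given $Q$, let $\mathbf e$ be the normal to the sphere at one of its points in $Q$. By Minkowski's theorem there is $a\in\Z^3\setminus0$ with $|a|\ls(\la/K)^{2/3}$, at distance $O((K/\la)^{1/3})$ from $\R\mathbf e$. On the part of the sphere in $Q$, the function $\xi\cdot a$ takes $O(1+K^{4/3}\la^{-1/3})=O(K^{5/6})$ integer values. Any circle contains $O_\eps(K^\eps)$ lattice points in a ball of radius $K$, by \cite[Lemma 2.2]{Dem} (see also \cite{HZ}). Hence
\begin{equation}\label{cap3}
\#(\mathcal A_L\cap Q)\ls LK^{6/7}.
\end{equation}

Next, suppose that $\Omega\subset\mathcal A_L\cap\{|\xi\cdot b|\le J\}$, where $b\in\Z^3\setminus0$, $J\ge1$ and $L\ge2$. Suppose that each planar disc of radius $\sqrt L$ contains at most $N$ points of $\Omega$. By \eqref{flat}, the last assertion of Lemma \ref{dec}, \eqref{triv} and \eqref{eq3},
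\begin{equation}\label{mass}
\|P_\Omega e_\la\|_2^2\ls L^{-2}(JN)^{1/2}.
\end{equation}

We now split $f$ according to the size of $L$, and use Cauchy--Schwarz in each cube.

\noindent\textbf{Case 1.} $L\le K^{1/10}$. By \eqref{cap3}, these shells contribute $O(K^{6/7+1/10})$ to $\|f\|_{(K)}^2$.

\noindent\textbf{Case 2.} $L>K^{1/10}$ and $\max\{K,L\}>\la^{1/10}$. Then $L>\la^{1/100}$. By \eqref{tail} and \eqref{cap3}, each shell contributes $\lx L^{-1/4}K^{6/7}$. The total is $O(K^{6/7})$.

\noindent\textbf{Case 3.} $K,L\le\la^{1/10}$ and $K^{1/10}<L\le K^7$. The set $\mathcal A_L\cap Q$ lies in a box of volume $O(K^2(K^2+L)/\la)=o(1)$, and hence in a plane. It is therefore within distance $\sqrt L$ of a circle or a point, and it meets $O(1+K/\sqrt L)$ caps. By \eqref{count}, a block $\B\subset\mathcal A_L$ has $O(H^2K^{19/20})$ points in $Q$. If $\B$ is not resonant, then $H=1$. If it is resonant, then by \eqref{reson} and \eqref{mass},
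\[
\|P_\B e_\la\|_2^2\ls B^3L^{-2}(L/H)^{1/2}H=H^{-5/2}.
\]
So each block contributes $O(K^{19/20})$, and there are $O(\log^2(2K))$ blocks in this case.

\noindent\textbf{Case 4.} $K^7<L\le\la^{1/10}$. Among the points of these shells in a cube $Q$, select one for which $L$ is least. The selected points contribute $O(1)$. Any other point $\xi\in\mathcal A_L\cap Q$ differs from the selected one by a vector $b\neq0$ with $|b|\le2K$ and $|\xi\cdot b|\ls L$. By \eqref{mass} with $J,N\approx L$, the sum of $|\hat f(\xi)|^2$ over all such points of $\mathcal A_L$ is $O(K^3/L)$. They contribute $O(K^6/L)$, and the square roots of these bounds are summable over dyadic $L>K^7$.
\end{proof}

Now we use the operators $T_\beta$ of Section 5. Since the Gauss map is a local diffeomorphism, the set $\{|\nu\cdot\xi|\ls\la\beta\}$ has area $O(\beta)$. So $|\Gamma_\beta(\xi,\eta)|\ls\beta$.

To get decay in $\zeta=\xi-\eta$, we expand both cutoffs by Fourier inversion. This produces oscillatory integrals on $\Sigma$ with phases $x\cdot\zeta+\nu(x)\cdot\zeta'$, against a weight which decays rapidly in $\beta|\zeta'|$. If $|\zeta'|\ll|\zeta|$, the critical points are nondegenerate by the curvature assumption, and stationary phase gives $O(|\zeta|^{-1})$. Thus
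\[
|\Gamma_\beta(\xi,\eta)|\ls_N|\zeta|^{-1}+(\beta|\zeta|)^{-N}.
\]
Combining the two bounds, for every $\eps>0$ we have
\[
|\Gamma_\beta(\xi,\eta)|\ls_\eps\beta^{-\eps}\min\{\beta,|\zeta|^{-1}\}.
\]

By \eqref{orth}, the pairs with $|\zeta|>\beta^{-2-\eps}$ contribute $O(\beta)$ to $\|T_\beta f\|^2_{L^2(\Sigma)}$. So do the diagonal pairs. By subdividing the cubes, Lemma \ref{wiener} holds for all $K\ls\beta^{-2-\eps}$ with an extra factor $\beta^{-3\eps}$. Summing over dyadic $|\zeta|\approx K$ and taking $\eps$ small, we obtain
\[
\|T_\beta f\|_{L^2(\Sigma)}^2\ls\beta+\beta^{-4\eps}\sum_K\min\{\beta,K^{-1}\}K^{1-1/30}\ls\beta^{1/60}.
\]
Hence $\sum_\beta\|T_\beta f\|_{L^2(\Sigma)}\ls1$, which proves Theorem \ref{thm3}.\qed

\end{document}
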